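\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ES}{\operatorname{ES}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ill}{\overline{\partial\Omega_+}}

\title[Essential Supports of Quasimodes]{Essential Supports of Quasimodes for Semiclassical Boundary Value Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study quasimodes of the Dirichlet problem for $-h^2\Delta+h\la X,\partial\ra$, with $X$ constant, on a smooth bounded domain. In every dimension, quasimodes avoid the shadow side of the boundary, and every nonempty closed subset of the closure of the illuminated side is the essential support of a quasimode. No other sets occur when the domain is planar, convex or generic, nor for almost every $X$ when the domain lies in $\R^3$. For general smooth domains this classification fails in every dimension $d\geq3$: the essential support can even meet the interior. We also construct exponentially accurate quasimodes without assuming that the boundary is analytic.
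\end{abstract}
\maketitle

\section{Introduction}

The resolvent of a non-normal operator can be very large far from its spectrum. For semiclassical operators on $\R^d$, this is typically caused by a nonvanishing Poisson bracket \cite{DSZ}. A boundary can produce the same effect by itself. This was analyzed on an interval by Reddy and Trefethen \cite{RT} and Davies \cite{Da}, and in higher dimensions by Galkowski \cite{G}. Here we ask where the corresponding approximate eigenfunctions can live.

Let $\Omega\subset\R^d$ be a bounded connected open set with $C^\infty$ boundary and outward unit normal $\nu$. Fix $X\in\R^d\setminus\{0\}$ and put
$$P=(hD)^2+i\la X,hD\ra=-h^2\Delta+h\la X,\partial\ra,\qquad P_z=P-z.$$
A \emph{quasimode} for $z\in\mathbb C$ is a family $u=u(h)\in H^2(\Omega)\cap H^1_0(\Omega)$ with
$$\|u\|_{L^2}=1,\qquad P_zu=O_{L^2}(h^\infty).$$
We write $\Lambda(P,\Omega)$ for the set of $z$ that have a quasimode.

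\begin{defin}
The \emph{essential support} $\ES_h(u)$ is the complement in $\overline\Omega$ of the set of points having a neighborhood $V$ with $\|u\|_{L^2(V\cap\Omega)}=O(h^\infty)$.
\end{defin}

As in \cite{G}, the \emph{illuminated}, \emph{glancing} and \emph{shadow} sides $\partial\Omega_+$, $\partial\Omega_0$, $\partial\Omega_-$ are the parts of $\partial\Omega$ where $\la X,\nu\ra$ is positive, zero and negative, respectively. We put $\Gamma_+=\partial\Omega_+\cup\partial\Omega_0$.

Galkowski \cite[Theorem 1]{G} identified the closure of $\Lambda(P,\Omega)$. For each point of $\partial\Omega_+$ and an open dense set of $z$ in that closure, he built quasimodes concentrating at the point, with exponential accuracy when the boundary is analytic. In the other direction, his theorem places $\ES_h(u)$ in the intersection of $\partial\Omega$ with a closed relative convex hull of $\Gamma_+$. It excludes those shadow points at which $\partial\Omega$ is strictly convex or concave, and it gives $\ES_h(u)\subset\Gamma_+$ for planar and for convex domains. To our knowledge these are the best results so far. They suggest that essential supports should be exactly the nonempty closed subsets of $\Ill$. We prove this for large classes of domains and disprove it in general.

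The following sets are the obstruction in the interior.

\begin{defin}
A \emph{pocket} is a connected component $D$ of $\Omega\cap\Pi$, where $\Pi$ is an affine two-plane parallel to $X$, such that $\overline D\cap\partial\Omega_-=\emptyset$.
\end{defin}

We call $\Pi$ \emph{tangent} to $\partial\Omega$ at $x\in\Pi\cap\partial\Omega$ if $\nu(x)\perp\Pi$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $P$ and $\Omega$ be as above.
\begin{enumerate}
\item $\Lambda(P,\Omega)=\{z:\Re z>(\Im z)^2|X|^{-2}\}$.
\item For every $z\in\Lambda(P,\Omega)$ and $x_0\in\partial\Omega_+$ there are $c>0$ and a quasimode with $\ES_h(u)=\{x_0\}$ and $P_zu=O_{L^2}(e^{-c/h})$.
\item For every $z\in\Lambda(P,\Omega)$ and every probability measure $\mu$ on $\Ill$ there is a quasimode with $|u|^2dx\rightharpoonup\mu$ and $\ES_h(u)=\supp\mu$.
\item Every quasimode satisfies
$$\ES_h(u)\cap\partial\Omega_-=\emptyset.$$
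Each point of $\ES_h(u)\setminus\Ill$ lies on a segment in $\ES_h(u)$ that is parallel to $X$ and has both endpoints in $\Ill$. The set $\ES_h(u)\cap\Omega$ is a union of pockets.
\item Every quasimode satisfies $\ES_h(u)\subset\Ill$ in each of these cases:
\begin{enumerate}
\item $d\leq2$;
\item $\Omega$ is convex;
\item $d=3$ and $X$ lies outside a set of measure zero that depends only on $\Omega$;
\item $\partial\Omega$ contains no segment parallel to $X$, and no two-plane parallel to $X$ is tangent to $\partial\Omega$ at uncountably many points.
\end{enumerate}
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks:}
\begin{enumerate}
\item In cases (a)--(d), parts (3) and (5) give a complete classification for every $z\in\Lambda(P,\Omega)$. The essential supports of quasimodes are exactly the nonempty closed subsets of $\Ill$, and the weak limits of $|u|^2dx$ are exactly the probability measures on $\Ill$.
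\item Condition (d) is generic in every dimension; see Lemma \ref{lem:generic}.
\item Part (5) sharpens \cite{G} even for convex planar domains. For example, it excludes the open flat sides of a smooth stadium aligned with $X$, which lie in $\Gamma_+$.
\end{enumerate}

Some hypothesis is needed in part (5), and the exceptional sets in part (4) do occur.

\begin{theorem}\label{thm:counter}
Let $d\geq3$ and $X\neq0$. There are a bounded domain $\Omega$ with $C^\infty$ boundary and points
$$x^+\in\Omega,\qquad x^-\in\partial\Omega\setminus\Ill$$
with the following property. For every $z\in\Lambda(P,\Omega)$ there are quasimodes $u^\pm$ such that, for all $r,\delta>0$,
$$\|u^\pm\|_{L^2(B(x^\pm,r)\cap\Omega)}\geq h^\delta\quad\text{for $h$ small enough}.$$
In particular $x^\pm\in\ES_h(u^\pm)$. The domain can be taken arbitrarily $C^\infty$ close to a convex one.
\end{theorem}

\noindent{\bf Remarks:}
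\begin{enumerate}
\item Theorem \ref{thm:counter} contradicts the inclusion $\ES_h(u)\subset\partial\Omega$, which is stated for all smooth domains in \cite[Theorem 1(2)]{G}. The proof given there uses a geometric lemma that fails for our domain; see the end of section \ref{sec:counter}. Our proofs do not rely on the results of \cite{G}.
\item For an arbitrary smooth domain with $d\geq3$, we do not determine which segments and pockets carry quasimodes. We also do not know whether part (5) holds for every real analytic domain, or whether case (c) extends to $d\geq4$.
\end{enumerate}

\section{Outline of the Proof}

Both theorems rest on a Carleman estimate whose boundary term has a good sign on the shadow side. The computation behind it, and its use with weights of size $h\log h^{-1}$, come from \cite[Sections 7 and 8]{G}; see \cite{BU,KSU} for earlier estimates of this kind. The weights in \cite{G} are convex. We only require the second derivative along $X$ to dominate the negative part of the Hessian. This allows weights with a strict maximum on $\ES_h(u)$, and yields a maximum principle that holds up to the boundary. Bony's theorem then shows that the essential support propagates along $X$.

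For the adjoint operator, the good sign occurs on the illuminated side. The duality method of H\"ormander \cite{H65} therefore solves the Dirichlet problem near $\partial\Omega_+$ up to exponentially small errors. This takes the place of the analytic WKB construction in \cite{G}.

The counterexample uses amplitudes $h^F$, where $F$ is holomorphic on a plane parallel to $X$. They reflect the theorem of Duistermaat and H\"ormander \cite[Section 7]{DH} that regularity is superharmonic along such planes. The amplitude has to be small only on the part of the boundary that is not illuminated. We build a domain with a sequence of comb-shaped plane sections in which that part has harmonic measure tending to zero.

Section \ref{sec:prelim} fixes notation and section \ref{sec:carleman} proves the Carleman estimate. Quasimodes on the illuminated side are constructed in section \ref{sec:construct}. Section \ref{sec:prop} contains the propagation results, which are applied in section \ref{sec:support} to finish the proof of Theorem \ref{thm:main}. Theorem \ref{thm:counter} is proved in section \ref{sec:counter}.

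\section{Semiclassical Preliminaries and Notation}\label{sec:prelim}

After rotating and replacing $(h,z)$ by $(h/|X|,z/|X|^2)$, we may assume $X=e_1$. ``Left'' and ``right'' refer to the $x_1$ direction. We write
$$z=a+ib,\qquad E=a-b^2,\qquad\gamma=1-2ib,$$
so that
\begin{equation}\label{eq:Q}
Q:=e^{-ibx_1/h}P_ze^{ibx_1/h}=-h^2\Delta+\gamma h\partial_1-E.
\end{equation}
Unmarked norms are those of $L^2(\Omega)$. We put $\mathcal D=H^2(\Omega)\cap H_0^1(\Omega)$ and $\|u\|_{H^1_h}=\|u\|+\|h\nabla u\|$. Supports are taken in $\overline\Omega$.

We fix $\rho\in C^\infty(\R^d)$, positive in $\Omega$, negative outside $\overline\Omega$, and equal to the signed distance near $\partial\Omega$. Thus $\nabla\rho=-\nu$ on $\partial\Omega$. The nearest point projection onto $\partial\Omega$ is denoted by $\pi$.

If $E\leq0$ and $w\in\mathcal D$, Poincar\'e's inequality gives
$$\Re\big(\bar\gamma\la Qw,w\ra\big)=\|h\nabla w\|^2-E\|w\|^2\geq ch^2\|w\|^2.$$
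Hence there are no quasimodes. This is one inclusion in part (1) of Theorem \ref{thm:main}, and the other will follow from section \ref{sec:construct}. \emph{From now on $E>0$.}

For real $\chi\in C_c^\infty(\R^d)$ and $u\in\mathcal D$, pairing $P_zu$ with $\chi^2u$ gives
\begin{equation}\label{eq:cacc}
\|\chi h\nabla u\|\leq C\big(\|u\|_{L^2(\Omega\cap\supp\chi)}+\|P_zu\|_{L^2(\Omega\cap\supp\chi)}\big).
\end{equation}
So a quasimode is bounded in $H_h^1$, and is $O_{H_h^1}(h^\infty)$ near every compact set disjoint from $\ES_h(u)$.

We will \emph{glue} families as follows. Suppose $\|u_j\|=1$ and $P_zu_j=O(h^{N_j})$, where $N_j\to\infty$. Choose $h_j\downarrow0$, as rapidly as we please, so that $\|P_zu_j\|\leq h^{N_j-1}$ for $h\leq h_j$. Then $u=u_j$ for $h_{j+1}<h\leq h_j$ defines a quasimode.

Finally, we need the following case of Bony's theorem (\cite{Bo}, \cite[Theorem 8.5.11]{H1}).

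\begin{lemma}\label{lem:bony}
Let $F$ be relatively closed in an open set $U\subset\R^d$, and let $Y\in\R^d$. Suppose that $\la Y,\nabla\phi(x_0)\ra=0$ whenever $\phi$ is real and smooth and $\phi|_F$ has a local maximum at $x_0\in F$. Then every segment in $U$ that is parallel to $Y$ and meets $F$ is contained in $F$.
\end{lemma}

\section{A Carleman Type Estimate}\label{sec:carleman}

\begin{lemma}\label{lem:carleman}
Let $V$ be bounded and open, let $\psi\in C^\infty(\overline V;\R)$, and let $0<\e,h\leq1$. Assume
\begin{equation}\label{eq:sign}
\nu_1+2\e\partial_\nu\psi\leq0\quad\text{on }V\cap\partial\Omega.
\end{equation}
If $u\in\mathcal D$ is supported in $V$ and $v=e^{\e\psi/h}u$, then
\begin{equation}\label{eq:carl1}
\|e^{\e\psi/h}P_zu\|^2\geq\e h\int\big(4\psi''(hDv,\overline{hDv})+\psi_{11}|v|^2\big)-C\e h(\e+h)\|v\|^2.
\end{equation}
Suppose in addition that, for some $\kappa\geq0$,
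\begin{equation}\label{eq:weight}
\psi''\geq-\kappa I\quad\text{and}\quad\psi_{11}>4\kappa a\quad\text{on }\overline V.
\end{equation}
Then, for $\e$ and $h$ small enough,
\begin{equation}\label{eq:carl2}
\|e^{\e\psi/h}u\|\leq C(\e h)^{-1/2}\|e^{\e\psi/h}P_zu\|.
\end{equation}
The constants do not depend on $\e$ or $h$. The same holds for $P_z^*$, with $-\nu_1$ in place of $\nu_1$ in \eqref{eq:sign}.
\end{lemma}

\begin{proof}
By density we may take $u$ smooth. Put $\varphi=\e\psi$, $Y=e_1+2\nabla\varphi$ and $W=a+(|Y|^2-1)/4$. Then $e^{\varphi/h}P_ze^{-\varphi/h}=S+T$, where
$$S=-h^2\Delta-W,\qquad T=h\la Y,\partial\ra+h\Delta\varphi-ib.$$
Since $v|_{\partial\Omega}=0$, the number $\la Sv,v\ra$ is real, and $\nabla v=\nu\partial_\nu v$ on $\partial\Omega$. Also $\nabla W=\varphi''Y$. Integration by parts gives
\begin{align*}
2\Re\la Sv,Tv\ra={}&h\int\Big(4\varphi''(hDv,\overline{hDv})+\big(\varphi''(Y,Y)-h^2\Delta^2\varphi\big)|v|^2\Big)\\
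&-h^3\int_{\partial\Omega}\la Y,\nu\ra|\partial_\nu v|^2.
\end{align*}
The boundary contribution is nonnegative by \eqref{eq:sign}, and $\varphi''(Y,Y)=\e\psi_{11}+O(\e^2)$. This proves \eqref{eq:carl1}, with the extra term $\|Sv\|^2$ on the right.

Under \eqref{eq:weight},
$$\int4\psi''(hDv,\overline{hDv})\geq-4\kappa\|hDv\|^2=-4\kappa\la Sv,v\ra-(4\kappa a+O(\e))\|v\|^2.$$
Since $4\kappa\e h|\la Sv,v\ra|\leq\|Sv\|^2+4\kappa^2\e^2h^2\|v\|^2$, we obtain \eqref{eq:carl2}. Passing to the adjoint replaces $(e_1,b)$ by $(-e_1,-b)$.
\end{proof}

\noindent{\bf Remark:} Suppose $\phi=0$ and $\partial_1\phi\neq0$ on a compact set $K$. On $K$, the Hessian of $M\phi^2$ is $2M\nabla\phi\otimes\nabla\phi$. Therefore, for any smooth $\psi_0$ and $M$ large, $\psi_0+M\phi^2$ satisfies \eqref{eq:weight} on a neighborhood of $K$.

\section{Construction of Quasimodes on the Illuminated Boundary}\label{sec:construct}

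\subsection{Solving the equation near $\partial\Omega_+$}
Let $K\subset\partial\Omega_+$ be compact and nonempty. Choose a smooth $\theta\geq0$ whose zero set is $K$, and put
$$\psi=-\rho+M\rho^2-\theta.$$
By the preceding remark, we can fix $M$ and then an arbitrarily small neighborhood $V$ of $K$ such that \eqref{eq:weight} holds, $\overline V\cap\partial\Omega\subset\partial\Omega_+$, and $M\rho\leq1/2$ on $V$. On $\overline V\cap\overline\Omega$ we then have
\begin{equation}\label{eq:psibounds}
\psi<0\ \text{ off }K,\qquad0\leq-\psi\leq\rho+C\dist(x,K)^2.
\end{equation}

\begin{prop}\label{prop:solve}
Fix $\e>0$ small enough and put $\|f\|_*=\|e^{-\e\psi/h}f\|$. There is $c>0$ such that, for $h$ small and every $f\in L^2(\Omega)$ supported in $V$, there is $w\in\mathcal D$ supported in $V$ with
$$\|w\|_*\leq Ch^{-1/2}\|f\|_*,\qquad\|P_zw-f\|\leq Ce^{-c/h}\|f\|_*.$$
\end{prop}

\begin{proof}
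For small $\e$ the sign condition for $P_z^*$ holds. So for $g\in\mathcal D$ supported in $V$, \eqref{eq:carl2} gives
$$|\la f,g\ra|\leq Ch^{-1/2}\|f\|_*\|e^{\e\psi/h}P_z^*g\|.$$
By the Hahn--Banach theorem there is $w_0\in L^2(V\cap\Omega)$ with $\|w_0\|_*\leq Ch^{-1/2}\|f\|_*$ and $\la w_0,P_z^*g\ra=\la f,g\ra$ for all such $g$. In particular $P_zw_0=f$ in $V\cap\Omega$.

Let $\chi\in C_c^\infty(V)$. Testing with $\chi g$, for arbitrary $g\in\mathcal D$, gives
$$|\la\chi w_0,\Delta g\ra|\leq C_{h,f}\|g\|_{H^1}\leq C'_{h,f}\|\Delta g\|_{H^{-1}}.$$
As $\Delta\mathcal D=L^2$, it follows that $\chi w_0\in H^1_0(\Omega)$. This holds for every such $\chi$, so $\chi w_0\in\mathcal D$ by elliptic regularity.

Now fix $\chi$ equal to $1$ near $K$ and put $w=\chi w_0$. Then
$$P_zw-f=[P,\chi]w_0-(1-\chi)f.$$
Both terms are supported away from $K$, where $\psi$ is bounded above by a negative constant. The second estimate follows from the weighted bound on $w_0$ and \eqref{eq:cacc}.
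\end{proof}

For $g\in C^\infty(\partial\Omega)$ put $|g|_h=\sum_{k\leq2}h^k\|g\|_{C^k}$. Fix $\chi\in C_c^\infty((-1,1))$ with $\chi(0)=1$, and extend $g$ to $\Omega$ by $\tilde g=(g\circ\pi)\chi(\rho/h)$. Then
\begin{equation}\label{eq:ext}
\|\tilde g\|+\|P_z\tilde g\|\leq Ch^{1/2}|g|_h.
\end{equation}

\begin{corol}\label{cor:layer}
If $\supp g\subset K$, there is $w_g\in H^2(\Omega)$ supported in $V$ with
$$w_g|_{\partial\Omega}=g,\qquad\|w_g\|\leq C|g|_h,\qquad\|P_zw_g\|\leq Ce^{-c/h}|g|_h.$$
\end{corol}

\begin{proof}
By \eqref{eq:psibounds}, $\psi=O(h)$ on $\supp\tilde g$. Apply Proposition \ref{prop:solve} to $f=P_z\tilde g$ and take $w_g=\tilde g-w$.
\end{proof}

\subsection{Quasimodes at a point}
We prove part (2) of Theorem \ref{thm:main}, which also completes part (1). Take $K=\{x_0\}$ above. Use coordinates $(y,\rho)$ near $x_0$, where $y$ are local coordinates of $\pi(x)$ centered at $x_0$. In these coordinates
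$$\partial_1=-\nu_1(y)\partial_\rho+\la\tau(y,\rho),\partial_y\ra$$
for a smooth $\tau$, and $\Delta$ has no mixed second derivatives in $y$ and $\rho$. Substituting $y=h^{1/2}y'$ and $\rho=hs$ in \eqref{eq:Q} gives $Q=Q_0+h^{1/2}Q_1+hR$, where
\begin{align*}
Q_0&=-\partial_s^2-\gamma\nu_1(x_0)\partial_s-E,\\
Q_1&=-\gamma\la\partial_y\nu_1(0),y'\ra\partial_s+\gamma\la\tau(0),\partial_{y'}\ra.
\end{align*}
Here $R$ is a second order operator in $(y',s)$ with coefficients $O(1+|y'|^2+s)$.

The function $e^{-\lambda s}$ is annihilated by $Q_0$ exactly when $\lambda+E/\lambda=\gamma\nu_1(x_0)$. Taking real parts,
$$(1+E|\lambda|^{-2})\Re\lambda=\nu_1(x_0)>0.$$
Hence both roots, distinct or not, have real part greater than some $2\sigma>0$.

Fix $0\neq\chi_0\in C_c^\infty(\R^{d-1})$. (If $d=1$ there is no variable $y$, and $\chi_0=1$.) Solve the ordinary differential equations
$$Q_0v_0=0,\qquad Q_0v_1=-Q_1v_0$$
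with Cauchy data $(0,\chi_0(y'))$ and $(0,0)$ at $s=0$, respectively. Both solutions have compact support in $y'$, and they are $O(e^{-2\sigma s})$ with all derivatives. Let $\chi_1$ be a fixed cutoff with small support, equal to $1$ near $0$, and set
$$v=c_he^{ibx_1/h}\chi_1(\rho)(v_0+h^{1/2}v_1),$$
with $c_h$ chosen so that $\|v\|=1$. Then $v\in\mathcal D$ is supported in $V$ for small $h$, and
$$\|e^{\sigma\rho/h}v\|\leq C,\qquad\|e^{\sigma\rho/h}P_zv\|\leq Ch.$$
On $\supp v$ we have $-\psi\leq C(\rho+h)$ by \eqref{eq:psibounds}. So for small $\e$, $\|v\|_*\leq C$ and $\|P_zv\|_*\leq Ch$.

Let $w$ be given by Proposition \ref{prop:solve} for $f=P_zv$. Then $\|w\|\leq\|w\|_*=O(h^{1/2})$, and $u=v-w$ satisfies
$$\|u\|=1+O(h^{1/2}),\qquad\|u\|_*\leq C,\qquad P_zu=O(e^{-c/h}).$$
The middle bound makes $u$ exponentially small outside every neighborhood of $x_0$. Normalizing $u$ proves part (2). \qed

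\subsection{Prescribing the essential support}
We prove part (3). Choose probability measures $\mu_j=\sum_i\alpha_{ji}\delta_{x_{ji}}\rightharpoonup\mu$, each with finitely many atoms $x_{ji}\in\partial\Omega_+$ lying within $1/j$ of $\supp\mu$. For fixed $j$, cut off the quasimodes of part (2) to disjoint balls about the $x_{ji}$ of radius at most $1/j$, and normalize them. By \eqref{eq:cacc} the resulting functions $u_{ji}$ are quasimodes.

Glue the families $u_j=\sum_i\alpha_{ji}^{1/2}u_{ji}$ as in section \ref{sec:prelim}. The result satisfies $|u|^2dx\rightharpoonup\mu$, so $\supp\mu\subset\ES_h(u)$. For $h\leq h_j$ it is supported within $2/j$ of $\supp\mu$, which gives the reverse inclusion. \qed

\section{Propagation of Essential Supports}\label{sec:prop}

The two propositions of this section use the same construction. Let $F$ be closed near $x_0\in F$, and suppose that $\phi|_F$ has the local maximum $\phi(x_0)=0$. For $M>0$ put
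\begin{equation}\label{eq:localweight}
\psi=\phi+M\phi^2-|x-x_0|^2.
\end{equation}
If $B$ is a small enough ball about $x_0$, then $\psi\leq-|x-x_0|^2$ on $F\cap\overline B$. Take $\chi\in C_c^\infty(B)$ equal to $1$ near $x_0$. For $c>0$ small, $F$ is disjoint from the compact set
$$K_0=\supp\nabla\chi\cap\{\psi\geq-2c\}.$$

\begin{lemma}\label{lem:cutoff}
Suppose that on $B\cap\Omega$ the family $w$ is bounded in $H_h^1$ and $P_zw=O_{L^2}(h^\infty)$. Suppose also that $w=O_{H_h^1}(h^\infty)$ near $K_0$, and that for every $N\geq1$
\begin{equation}\label{eq:logcarl}
\|h^{-N\psi}\chi w\|\leq C_Nh^{-1}\|h^{-N\psi}P_z(\chi w)\|+O(h^\infty).
\end{equation}
Then $w=O_{L^2}(h^\infty)$ near $x_0$.
\end{lemma}

\begin{proof}
We have $P_z(\chi w)=\chi P_zw+[P,\chi]w$, and this is $O(h^\infty)$ outside the set $\{\psi<-2c\}$. So the right side of \eqref{eq:logcarl} is $O(h^{2Nc-1})$. On a neighborhood of $x_0$ independent of $N$, we have $\chi=1$ and $\psi>-c$. There $w=O_{L^2}(h^{Nc-1})$ for every $N$.
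\end{proof}

\subsection{A maximum principle up to the boundary}

\begin{prop}\label{prop:max}
Let $u$ be a quasimode and $Z=\ES_h(u)$. If $\phi$ is real and smooth and $\phi|_Z$ has a local maximum at $x_0\in Z\setminus\Ill$, then $\partial_1\phi(x_0)=0$.
\end{prop}

\begin{proof}
First assume that $x_0\in\Omega$, or $x_0\in\partial\Omega_-$, or $x_0\in\partial\Omega_0$ with $\partial_\nu\phi(x_0)<0$. Suppose $\partial_1\phi(x_0)\neq0$. Normalize $\phi(x_0)=0$ and use \eqref{eq:localweight} with $F=Z$. For $M$ large and $B$ small, \eqref{eq:weight} holds on $\overline B$.

Since $\nu_1\leq0$ near $x_0$ and $\nabla\psi(x_0)=\nabla\phi(x_0)$, in each of the three cases \eqref{eq:sign} holds for $B$ and $\e$ small. Taking $\e=Nh\log h^{-1}$ in \eqref{eq:carl2} gives \eqref{eq:logcarl} for $w=u$. By Lemma \ref{lem:cutoff}, $x_0\notin Z$, a contradiction.

Now let $x_0\in\partial\Omega_0$, with no condition on $\partial_\nu\phi$. Subtracting $|x-x_0|^2$ from $\phi$, we may assume that $x_0$ is the only maximum point of $\phi$ on $Z\cap\overline B$, where $\overline B$ is a small ball disjoint from $\Ill$. Fix $A>\sup_{\overline B}|\nabla\phi|$ and put
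$$\phi_\eta=\phi+\eta\arctan(A\rho/\eta).$$
Let $x_\eta$ maximize $\phi_\eta$ on $Z\cap\overline B$. As $\eta\to0$, $\phi_\eta\to\phi$ uniformly, so $x_\eta\to x_0$. On $B\cap\partial\Omega$ we have $\partial_\nu\phi_\eta=\partial_\nu\phi-A<0$. Hence the first part applies at $x_\eta$ and gives $\partial_1\phi_\eta(x_\eta)=0$. It follows that
$$|\partial_1\phi(x_\eta)|\leq A|\partial_1\rho(x_\eta)|.$$
The right side tends to $A|\nu_1(x_0)|=0$.
\end{proof}

\subsection{Propagation along planes}
The next proposition is a semiclassical form of a result in \cite[Section 7]{DH}, and is essentially \cite[Corollary 6.1]{G}. We give a short proof from Lemma \ref{lem:carleman}. For the semiclassical wavefront set $\WF_h$, see \cite[Section 8.4]{Z}.

\begin{prop}\label{prop:planes}
Let $U\subset\R^d$ be open. Let $u$ be bounded in $L^2(U)$, with $P_zu=O_{L^2(U)}(h^\infty)$. For each $x\in U\cap\ES_h(u)$ there is a two-plane $\Pi\ni x$, parallel to $e_1$, such that the component of $\Pi\cap U$ containing $x$ lies in $\ES_h(u)$.
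\end{prop}

\begin{proof}
The symbol of $P_z$ is elliptic, also at infinity, away from the compact set
$$\Sigma=\{\xi:|\xi|^2=a,\ \xi_1=b\}.$$
Hence, over $U$, the closed set $\WF_h(u)$ lies in $U\times\Sigma$ and projects onto $\ES_h(u)$. Fix $\xi_0\in\Sigma$ and put $F=\{x\in U:(x,\xi_0)\in\WF_h(u)\}$. The vectors $e_1$ and $\xi_0$ are independent because $E>0$. By Lemma \ref{lem:bony}, it suffices to show that $\partial_1\phi$ and $\la\xi_0,\nabla\phi\ra$ both vanish at any local maximum $x_0$ of $\phi|_F$.

Suppose not. Normalize $\phi(x_0)=0$ and use \eqref{eq:localweight}. For $M$ large and $B\Subset U$ small,
$$4\psi''(\xi_0,\xi_0)+\psi_{11}\geq2\quad\text{on }B.$$
Let $\chi_0\in C_c^\infty(U)$ equal $1$ near $\overline B$, and let $q\in C_c^\infty(B(\xi_0,\eta))$ equal $1$ near $\xi_0$. Put $w=q(hD)(\chi_0u)$. Since $q(hD)$ is pseudolocal and commutes with $P$, we have $P_zw=O(h^\infty)$ on $B$. Since $\WF_h(u)$ is closed and $K_0\cap F=\emptyset$, for $\eta$ small $w=O_{H_h^1}(h^\infty)$ near $K_0$.

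Let $v=h^{-N\psi}\chi w$. All derivatives of $h^{-N\psi}\chi$ are bounded by a single power of $h^{-1}$. So its semiclassical Fourier transform is $O(h^\infty\la\xi\ra^{-\infty})$ outside any neighborhood of $0$. It follows that
$$\|(hD-\xi_0)v\|\leq\eta\|v\|+O(h^\infty).$$
The integral in \eqref{eq:carl1} is therefore at least $(2-C\eta)\|v\|^2-O(h^\infty)$, with $C$ independent of $\eta$ and $N$. Fix $\eta$ small. Applying \eqref{eq:carl1} on the ball $B$ with $\e=Nh\log h^{-1}$ gives \eqref{eq:logcarl}; there is no boundary term. By Lemma \ref{lem:cutoff}, $w=O(h^\infty)$ near $x_0$. This contradicts $x_0\in F$.
\end{proof}

\noindent{\bf Remark:} If $d=1$ then $\Sigma=\emptyset$, and the proposition says that $U\cap\ES_h(u)$ is empty.

\section{Essential Support of Quasimodes}\label{sec:support}

In this section $u$ is a quasimode and $Z=\ES_h(u)$.

\subsection{Arbitrary smooth domains}
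We prove part (4) of Theorem \ref{thm:main}. The function $-\rho$ attains its maximum over $\overline\Omega$ at every boundary point, and $\partial_1(-\rho)=\nu_1$ there. So Proposition \ref{prop:max} gives $Z\cap\partial\Omega_-=\emptyset$.

Next let $x\in Z\setminus\Ill$. Apply Proposition \ref{prop:max} and Lemma \ref{lem:bony} in $\R^d\setminus\Ill$. They show that $Z$ contains the component of $(x+\R e_1)\setminus\Ill$ through $x$. Since $Z$ is compact, this component is a bounded segment with both endpoints in $Z\cap\Ill$.

Finally, by Proposition \ref{prop:planes}, each point of $Z\cap\Omega$ lies in a component $D\subset Z$ of a plane section parallel to $e_1$. Since $\overline D\subset Z$ misses $\partial\Omega_-$, $D$ is a pocket. \qed

\subsection{Planar domains and convex domains}
We prove cases (a) and (b) of part (5). If $d=1$ there are no pockets and no glancing points, so (a) follows from part (4).

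Let $d=2$. The only possible pocket is $\Omega$ itself. But a leftmost point of $\overline\Omega$ lies in $\partial\Omega_-$, so $Z\subset\partial\Omega$. Suppose $x_0\in Z\setminus\Ill$. By part (4), $\partial\Omega$ coincides near $x_0$ with a line parallel to $e_1$. Reflection in this line commutes with $P$. Hence the odd extension of $u$ satisfies the hypotheses of Proposition \ref{prop:planes} in a disc about $x_0$, and its essential support contains the whole disc. This contradicts $Z\subset\partial\Omega$.

Now let $\Omega$ be convex, and suppose $x=(x_1,x')\in Z\setminus\Ill$. By part (4) there are $y^n=(y_1^n,(y^n)')\in\partial\Omega_+$ converging to a point $(t,x')$ with $t<x_1$. Let $\Omega'$ be the projection of $\Omega$ along $e_1$, and for $y'\in\overline{\Omega'}$ put
$$\beta(y')=\max\{s:(s,y')\in\overline\Omega\}.$$
The set $\partial\Omega_+$ is the graph of $\beta$ over the open convex set $\Omega'$. The function $\beta$ is concave and upper semicontinuous, hence continuous on each segment in $\overline{\Omega'}$.

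For large $n$, $\beta((y^n)')=y^n_1<x_1\leq\beta(x')$. The segment from $(y^n)'$ to $x'$ lies in $\Omega'$, except perhaps for the endpoint $x'$. So $\beta$ takes values arbitrarily close to $x_1$ at points of $\Omega'$ on this segment. Letting $n\to\infty$ gives $x\in\Ill$, a contradiction. \qed

\subsection{Generic domains}
On a plane $\Pi$ parallel to $e_1$ we use orthonormal coordinates $(t,s)$ with $t=x_1$, and we put $r=\rho|_\Pi$. A \emph{left endpoint} of a pocket $D\subset\Pi$ is the left endpoint of a maximal horizontal segment in $D$.

\begin{lemma}\label{lem:tangent}
For almost every $s$, the plane $\Pi$ is tangent to $\partial\Omega$ at every left endpoint $(t,s)$ of $D$.
\end{lemma}

\begin{proof}
At a left endpoint, $r=0$ and $-\nu_1=r_t\geq0$. Since $D$ is a pocket, $r_t=0$. If $r_s\neq0$, the point is a critical point of the function $s$ on the curve $\{r=0,\ dr\neq0\}$. The corresponding values of $s$ form a null set by Sard's theorem.
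\end{proof}

Under condition (d), Lemma \ref{lem:tangent} shows that there are no pockets, so $Z\subset\partial\Omega$. The segments in part (4) would then lie in $\partial\Omega$, which (d) forbids. This proves case (d). \qed

\begin{lemma}\label{lem:generic}
Let $B\Supset\Omega$ be a ball. For almost every sufficiently small real polynomial $q$ of degree at most $4d$, the domain $\{\rho+q>0\}\cap B$ satisfies (d).
\end{lemma}

\begin{proof}
Let $k\in\{1,2\}$ and $n=2d$. The affine $k$-planes parallel to $e_1$ form a manifold of dimension less than $n$. Such planes together with $n$ distinct marked points form a manifold of dimension less than $(k+1)n$. Tangency to $\{\rho+q=0\}$ at the marked points is a system of $(k+1)n$ equations. By Hermite interpolation, this system is submersive in $q$. The parametric transversality theorem shows that it has no solution for almost every $q$. Thus every such line or plane has fewer than $2d$ points of tangency.
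\end{proof}

\subsection{Almost every direction in $\R^3$}
Let $d=3$. Let $\mathcal N$ be the set of unit vectors $n$ with the following property: $\nu\equiv n$ on some smooth arc in $\partial\Omega$ along which neither the curvature of the arc nor the second fundamental form of $\partial\Omega$ vanishes.

\begin{lemma}
The set $\mathcal N$ is countable.
\end{lemma}

\begin{proof}
Cover the set where the second fundamental form is nonzero by countably many graphs of functions $f(t,s)$, in suitable orthonormal coordinates, with $f_{tt}\neq0$. Take the graphs so small that $(p,s)$ are coordinates on them, where $p=f_t$. Regard $t$ and $q=f_s$ as functions of $(p,s)$. The identity $dp\wedge dt+dq\wedge ds=0$ gives $q_p=-t_s$.

An arc with constant normal is planar and has the form $\{p=p_0,\ s\in I\}$, with $q_s=0$ on it. If its curvature is nonzero, then $q_{sp}=-t_{ss}\neq0$ on it. Choosing a rational $s\in I$, we find that $p_0$ is a simple zero of $q_s(\cdot,s)$. There are only countably many such pairs $(p_0,s)$, and each determines the normal.
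\end{proof}

We now prove case (c). The map $(x,X)\mapsto\la X,\nu(x)\ra$ is a submersion. So for almost every $X$, zero is a regular value of $\la X,\nu\ra$ on $\partial\Omega$ and $X$ is orthogonal to no element of $\mathcal N$. Fix such an $X$ and normalize it to $e_1$. The first property gives $\Gamma_+=\Ill$. By part (4), it remains to show that there are no pockets.

Suppose $D\subset\Pi$ is a pocket. Among the points of $\overline D$ with least $t$, let $y_0=(t_0,s_0)$ have the greatest $s$. Approximate $y_0$ by points of $D$ whose $s$ coordinates differ from $s_0$ and avoid the null set of Lemma \ref{lem:tangent}. The corresponding left endpoints $y_n$ converge to $y_0$, because $t_0$ is minimal. They satisfy $r(y_n)=0$ and $dr(y_n)=0$.

Thus $\Pi$ is tangent at $y_0$, and $y_0$ is a nonisolated critical point of $r$. In particular $\det r''(y_0)=0$. The regular value property says that $dr_t(y_0)\neq0$, so $r_{tt}(y_0)\neq0$. Since $r>0$ just to the right of $y_n$, we have $r_{tt}(y_0)>0$.

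Choose a small rectangle about $y_0$ on which $r_{tt}>0$, with $r>0$ on both vertical sides, and in which $r(\cdot,s)$ has an interior minimum at $t=\tau(s)$. The right side of the rectangle lies in $D$, as one sees by moving right from $y_n$. If $r(\tau(s),s)<0$ for some $s$, then the right zero of $r(\cdot,s)$ lies in $\overline D\cap\partial\Omega_-$, which is impossible. If $r(\tau(s),s)>0$, then $D$ reaches the left side of the rectangle, contrary to the choice of $t_0$.

Hence $r$ and $dr$ vanish on the arc $t=\tau(s)$, and this arc lies in $\overline D$. By the choice of $y_0$, we have $\tau\geq t_0=\tau(s_0)$, with strict inequality for $s>s_0$. So $\tau$ is not affine. A normal of $\Pi$ therefore belongs to $\mathcal N$ and is orthogonal to $X$, a contradiction. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Quasimodes Away from the Illuminated Boundary}\label{sec:counter}

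We now prove Theorem \ref{thm:counter}. Write $x=(y,x'')\in\R^2\times\R^{d-2}$.

\subsection{Approximate solutions near a plane}
By \eqref{eq:Q},
\begin{equation}\label{eq:L}
Q\big(e^{i\sqrt Ey_2/h}A\big)=he^{i\sqrt Ey_2/h}(L-h\Delta)A,\qquad L=\gamma\partial_1-2i\sqrt E\,\partial_2.
\end{equation}
The map $\zeta(y)=2i\sqrt E\,y_1+\gamma y_2$ is a real linear isomorphism $\R^2\to\mathbb C$, and $L=-4i\sqrt E\,\partial_{\bar\zeta}$. In this section, \emph{holomorphic} and \emph{harmonic} refer to the coordinate $\zeta$. Harmonic functions are thus those annihilated by
$$L\bar L=|\gamma|^2\partial_1^2+8b\sqrt E\,\partial_1\partial_2+4E\partial_2^2.$$

\begin{prop}\label{prop:beam}
Let $G\subset\R^2$ be a simply connected domain containing $0$, and let $x_0=(0,x_0'')\in\Omega$. Assume that $C_0=\{y\in G:(y,x_0'')\in\overline\Omega\}$ is compact. Let $N>0$, and let $m\geq0$ be harmonic on $G$ with $m(0)<\delta$ and
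$$m(y)>N\quad\text{whenever }y\in G\text{ and }(y,x_0'')\in\partial\Omega\setminus\partial\Omega_+.$$
Then there is a family $u\in\mathcal D$ with $\|u\|=1$ and $P_zu=O(h^{N-\delta})$ such that, for each $r>0$, $\|u\|_{L^2(B(x_0,r)\cap\Omega)}\geq h^\delta$ for small $h$.
\end{prop}

\begin{proof}
Write $m=\Re F$ with $F$ holomorphic on $G$. Take $\chi_G\in C_c^\infty(G)$ equal to $1$ near $C_0$, and $\chi\in C_c^\infty(\R^{d-2})$ equal to $1$ near $x_0''$. By compactness, if $\supp\chi$ is small enough, then $\supp\nabla\chi_G\times\supp\chi$ is disjoint from $\overline\Omega$ and the compact set
$$K_1=\{x\in\partial\Omega\cap(\supp\chi_G\times\supp\chi):m(y)\leq N\}$$
lies in $\partial\Omega_+$.

Let $\mathcal A$ be the space of finite sums of terms
$$(\log h)^k\,\bar\zeta^{\,l}\,c(\zeta)\,\partial^\alpha\chi(x'')\,h^F,$$
with $c$ holomorphic on $G$ and independent of $h$. Then $\Delta\mathcal A\subset\mathcal A$, and $L\mathcal A=\mathcal A$ by integration in $\bar\zeta$. Starting from $A_0=\chi h^F$, which satisfies $LA_0=0$, choose $A_k\in\mathcal A$ with $LA_{k+1}=\Delta A_k$. Fix an integer $n\geq N$ and put
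$$v=e^{i(by_1+\sqrt Ey_2)/h}\chi_G(y)\sum_{k=0}^nh^kA_k.$$
Since $|h^F|=h^m\leq1$, \eqref{eq:L} gives $P_zv=O(h^N)$ in $\Omega$. Moreover $(h\partial)^\alpha v=O(h^{m(y)})$ for each $\alpha$, and $|v|=(1+o(1))h^{m(y)}$ near $x_0$.

It remains to correct the boundary value $g=v|_{\partial\Omega}$. Take $\chi_+\in C_c^\infty(\partial\Omega_+)$ equal to $1$ near $K_1$. Put $g_1=\chi_+g$ and $g_2=g-g_1$. Then $|g_1|_h=O(1)$ and $|g_2|_h=O(h^N)$. By Corollary \ref{cor:layer} and \eqref{eq:ext},
$$u_0=v-w_{g_1}-\tilde g_2\in\mathcal D,\qquad\|u_0\|\leq C,\qquad P_zu_0=O(h^N).$$
Choosing $V$ small in the corollary ensures that $u_0=v$ near $x_0$. Fix $\delta'$ with $m(0)<\delta'<\delta$. Then $\|u_0\|_{L^2(B(x_0,r)\cap\Omega)}\geq c_rh^{\delta'}$, and $u=u_0/\|u_0\|$ has the required properties.
\end{proof}

\subsection{The domain}
Choose a strictly increasing sequence $R_j\in(1,2)$, indexed by $j\in\mathbb Z$. Choose numbers $0<\ell_j<\min(1/4,R_j-R_{j-1})$ and integers $n_j\geq\max(2,|j|/\ell_j)$. Put
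$$t_j=-R_j+\ell_j,\qquad s_{jk}=-R_j+2kR_j/n_j\quad(0<k<n_j).$$
Define the comb
$$G_j=(-R_j,R_j)^2\setminus\bigcup_k\big((-R_j,t_j]\times\{s_{jk}\}\big).$$
It is simply connected and contains the square $S_{j-1}=[-R_{j-1},R_{j-1}]^2$. Let $\mathcal B_j$ be the union of the half plane $\{y_1\leq-R_j+\ell_j/5\}$ and the open discs of radius $e^{-|j|n_j}$ about the tips $(t_j,s_{jk})$.

Let $\beta(t)=e^{-1/t}$ for $t>0$ and $\beta(t)=0$ for $t\leq0$. The function
$$g_j(y)=e^{-C_jy_1}(R_j^2-y_1^2)(R_j^2-y_2^2)\prod_k\big((y_2-s_{jk})^2+\beta(y_1-t_j)\big)$$
is positive on $G_j$ and vanishes on $\partial G_j$. On $G_j\setminus\mathcal B_j$, the logarithmic $y_1$ derivative of $R_j^2-y_1^2$ is at most $5/\ell_j$. That of each factor in the product is zero for $y_1\leq t_j$, and is bounded for $y_1\geq t_j$ away from the tip. So we can fix $C_j$ such that
\begin{equation}\label{eq:gj}
\partial_1g_j<0\quad\text{on }G_j\setminus\mathcal B_j.
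\end{equation}

Let $\Theta_j:[0,\infty)\to[0,1]$ be smooth and nondecreasing. We require that it vanish near $0$, equal $1$ on $g_j(S_{j-1})$, and have positive derivative where $\Theta_j=1/2$. Put $f_j=\Theta_j(g_j)$ on $G_j$ and $f_j=0$ elsewhere. Then $f_j\in C_c^\infty(G_j)$ and $f_j=1$ on $S_{j-1}$. Choose $c_j>0$ so small that $\sum c_j<1$ and
$$f=\sum_{j\in\mathbb Z}c_jf_j$$
converges in $C^\infty$.

Take a smooth bounded convex domain in $\{x_3<0\}$ that coincides with this half space in the cube $(-4,4)^d$. Define $\Omega$ by replacing its part in the cube with
$$\{x_3<f(y)\chi(x_4,\dots,x_d)\}.$$
Here $0\leq\chi\leq1$ is smooth, supported in $(-1,1)^{d-3}$, and equal to $1$ near $0$; it is omitted if $d=3$. The domain $\Omega$ is smooth and does not depend on $z$. It is as close as we wish to the convex domain when the $c_j$ are small.

Consider the heights
$$\eta_j=\frac{c_j}2+\sum_{k>j}c_k.$$
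On $G_j$ we have $f_k=1$ for $k>j$. The functions $f_k$ with $k<j$ are supported in $S_{j-1}$, where $f_j=1$. Hence
$$\{y\in G_j:f\geq\eta_j\}=\{f_j\geq1/2\},\qquad\{y\in G_j:f=\eta_j\}=\{f_j=1/2\}.$$
The first set is compact. On the second, $\nabla f=c_j\Theta_j'(g_j)\nabla g_j$. Since $\nu_1$ has the sign of $-\partial_1f$, \eqref{eq:gj} gives
\begin{equation}\label{eq:bad}
y\in G_j,\quad(y,\eta_j,0,\dots,0)\in\partial\Omega\setminus\partial\Omega_+\quad\Longrightarrow\quad y\in\mathcal B_j.
\end{equation}

The points $x_j=\eta_je_3$ lie in $\Omega$, because $f(0)=\sum c_k>\eta_j$. As $j\to+\infty$ they converge to $x^+=0\in\Omega$. As $j\to-\infty$ they converge to $x^-=f(0)e_3\in\partial\Omega$. Since $f$ is constant near $0$, the boundary near $x^-$ is a hyperplane parallel to $e_1$. Thus $x^-\notin\Ill$.

\subsection{Harmonic functions on the combs}

\begin{lemma}\label{lem:harmonic}
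Fix $z$ with $E>0$. For $|j|$ large there is a harmonic function $m_j\geq0$ on $G_j$ with
$$m_j(0)<C|j|^{-1/2},\qquad m_j>|j|^{1/2}\ \text{ on }G_j\cap\mathcal B_j.$$
\end{lemma}

\begin{proof}
Put $\sigma=(y_1+R_j)/\ell_j$. Let $\omega$ be the harmonic function on $G_j$ whose boundary values are a continuous function of $\sigma$ with range $[0,1]$, equal to $1$ for $\sigma\leq2/5$ and to $0$ for $\sigma\geq3/5$. This Dirichlet problem is solvable because $G_j$ is bounded and simply connected.

The set $G_j\cap\{\sigma<1\}$ consists of $n_j$ channels $s<y_2<s'$, each of width at most $4/n_j$. In such a channel, the function
$$H=\frac{25}{\ell_j^2}\Big((y_1-t)^2+\frac{|\gamma|^2}{4E}(y_2-s)(s'-y_2)\Big)$$
is harmonic and nonnegative for any $t$. It is at least $1$ where $|y_1-t|=\ell_j/5$. On the line $y_1=t$ it is $O((n_j\ell_j)^{-2})=O(j^{-2})$.

Use $H$ as a barrier for $1-\omega$ on $0<\sigma<2/5$, and for $\omega$ on $3/5<\sigma<1$. This gives $1-\omega=O(j^{-2})$ on $\sigma=1/5$ and $\omega=O(j^{-2})$ on $\sigma=4/5$. By the maximum principle, these bounds persist for $\sigma\leq1/5$ and $\sigma\geq4/5$, respectively. In particular $\omega(0)=O(j^{-2})$.

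Let $\|\zeta\|$ be the operator norm of the linear map $\zeta$, and set
$$m_j(y)=|j|\,\omega(y)+\frac1{|j|^{1/2}n_j}\sum_k\log\frac{6\|\zeta\|}{|\zeta(y)-\zeta(t_j,s_{jk})|}.$$
The logarithms are harmonic on $G_j$, and positive because $G_j$ has diameter less than $6$. They are uniformly bounded at $0$, which gives the bound on $m_j(0)$. On the disc about a tip, the corresponding logarithm exceeds $|j|n_j$. For $\sigma\leq1/5$, the first term is at least $|j|/2$. These two facts give the lower bound on $\mathcal B_j$.
\end{proof}

\subsection{Completion of the construction}
By \eqref{eq:bad} and Lemma \ref{lem:harmonic}, Proposition \ref{prop:beam} applies to $G_j$ and $x_j$ with $N=|j|^{1/2}$ and $\delta=C|j|^{-1/2}$. For large $|j|$ we obtain normalized families $u_j\in\mathcal D$ with
$$P_zu_j=O\big(h^{|j|^{1/2}-1}\big),\qquad\|u_j\|_{L^2(B(x_j,1/|j|)\cap\Omega)}\geq h^{C|j|^{-1/2}}\ \text{ for small }h.$$
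Glue these families along $j\to+\infty$, taking $h_j$ so small that the lower bound holds for $h\leq h_j$. The result is the quasimode $u^+$. Gluing along $j\to-\infty$ gives $u^-$. This proves Theorem \ref{thm:counter}. \qed

\medskip
\noindent{\bf Remark:} The plane $\Pi=\{x''=0\}$ meets $\Omega$ in the set $\{f>0\}$. On the boundary of this set $f$ and $\nabla f$ vanish, so that boundary consists of glancing points. Hence $\Omega\cap\Pi$ is a union of pockets and lies in the convex hull of $\Gamma_+$. Lemma 8.10 of \cite{G} asserts that no nonempty plane section parallel to $X$ lies in that convex hull. This is the step in \cite{G} that fails.

\end{document}
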